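\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Gauss factors of trigonometric $R$-matrices for $U_q(gl_n)$:\\
closed formulas and exact poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gauss decomposition of the trigonometric $R$-matrix, computed by
Khoroshkin, Stolin and Tolstoy for $U_q(sl_2)$, is found in closed form for
Verma modules and finite-dimensional irreducible modules of $U_q(gl_n)$, for
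all $n$. Each unipotent factor is a product of $n-1$ multiple basic
hypergeometric series in commuting operators. The poles of these factors are
determined together with their orders. For two Verma modules with arbitrary
highest weights the exact denominator is an explicit product. For two
finite-dimensional modules the order of a pole is the largest number of closed
loops in a superposition of two Gelfand--Tsetlin patterns.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The universal $R$-matrix of a quantum affine algebra is an ordered infinite
product over the positive roots \cite{KT1}, \cite{Da}. Khoroshkin, Stolin and
Tolstoy \cite{KST} cut this product at the imaginary roots and obtained a Gauss
decomposition $R(z)=R^+(z)R^0(z)R^-(z)$ on tensor products of highest weight
evaluation modules. For $sl_2$ they also summed the products. The unipotent
factors $R^\pm$ are then basic hypergeometric series whose poles are simple and
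lie on one geometric progression.

There is a second way to describe $R^\pm$. They conjugate the standard
comultiplication into that of Drinfeld \cite{KT2}, \cite{EKP}, and so they
diagonalize the Cartan currents in a tensor product. In the language of
factorizing twists \cite{MS}, this diagonalization was carried out in rank one
by Terras \cite{Te} and Pfeiffer \cite{P}, and for vector representations of
$sl_n$ in \cite{ABFR}. The same property underlies the algebraic stable maps of
Hernandez \cite{H} and the construction of the Yangian $R$-matrix in
\cite{GTW}. There are also integral \cite{DKP}, geometric \cite{OS},
\cite{COZZ} and shuffle algebra \cite{Ne} approaches. Formulas for the whole
$R$-matrix in higher rank, such as \cite{DM} and \cite{BM}, rest on
factorizations of other kinds.

The work closest to ours is that of H.~Zhang \cite{Z}. For any simple Lie
algebra he expresses $R^\pm$ through Theta series when one of the modules is
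finite-dimensional. He deduces that $R^\pm$ are rational on finite-dimensional
modules and estimates their poles. The Theta series of $U_q(\widehat{sl}_3)$
were computed by Milot \cite{Mi}. As far as we know, for $n>2$ the literature
contains neither an analogue of the series of \cite{KST} nor the orders of the
poles of $R^\pm$.

This paper supplies both for every $n$. First we show that $R^+$ is a product of
$n-1$ series, one for each step $gl_m\subset gl_{m+1}$, and similarly for $R^-$
(Theorem \ref{series}). The $m$-th series runs over $\Z_{\ge0}^m$, and its
coefficients are products of $q$-Pochhammer symbols.

Next we treat Verma modules with arbitrary highest weights $\la,\mu$, including
integral and singular ones. We prove that the exact denominator of $R^\pm(z)$ is
\[
\prod_{i,j=1}^{n-1}\ \prod_{k\in\Z}
\bigl(1-z\,q^{2(\la_i-\mu_j+k)}\bigr)^{\,n-\max(i,j)},
\]
where the product is read as a list of zeros with multiplicities (Theorem
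\ref{verma}). No cancellation occurs when several progressions merge.

Finally we treat finite-dimensional modules, where many of these poles
disappear. A Gelfand--Tsetlin pattern is a dimer cover of the honeycomb lattice,
and a pair of patterns is a double dimer configuration. The order of a pole of
$R^\pm$ in a weight space is the maximal number of closed loops in a
configuration of that weight (Theorem \ref{loops}).

Sections 1--3 collect material that is known in substance, with proofs in the
form we need. The technique of evaluating quantum minors at the roots of a
principal minor is due to Sklyanin \cite{Sk}, Nazarov and Tarasov \cite{NT} and
Molev \cite{Mo}. The new results are in Sections 4--6.

\section{Notations}

Let $q\in\C^*$ be not a root of unity. We put $p=q^{-2}$,
$[m]=\{1,\dots,m\}$ and $(a;p)_d=\prod_{k=0}^{d-1}(1-ap^k)$. The algebraic
arguments of Sections 1--4 remain valid over any field containing $\C$.

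We use the presentation of $U_q(gl_n)$ from \cite{HM}. The generators are the
entries of an upper triangular matrix $L^+$ and a lower triangular matrix $L^-$
(called $\overline T$ and $T$ there), with $k_i=L^-_{ii}=(L^+_{ii})^{-1}$. A
vector has weight $\la$ if $k_i$ acts on it by $q^{\la_i}$. Only the nonzero
numbers $q^{\la_i}$ matter. An entry with indices $(i,j)$ has weight
$\epsilon_i-\epsilon_j$, and weights are ordered by the simple roots
$\alpha_m=\epsilon_m-\epsilon_{m+1}$.

For a $U_q(gl_n)$-module $V$, the evaluation module $V(x)$ is given by the matrix
\[
T(u)=\bigl(t_{ij}(u)\bigr)=L^+-\frac ux\,L^- .
\]
It satisfies
\begin{equation}\label{rtt}
\mathsf R(u,v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,\mathsf R(u,v),
\end{equation}
where
\begin{align*}
\mathsf R(u,v)={}&(u-v)\sum_{i\ne j}E_{ii}\ot E_{jj}
+(q^{-1}u-qv)\sum_iE_{ii}\ot E_{ii}\\
&+(q^{-1}-q)\Bigl(u\sum_{i>j}E_{ij}\ot E_{ji}+v\sum_{i<j}E_{ij}\ot E_{ji}\Bigr).
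\end{align*}
On $V(x)\ot W(y)$ there are two more solutions of (\ref{rtt}),
\[
\cT_{ij}(u)=\sum_kt_{ik}(u)\ot t_{kj}(u),\qquad
\cT'_{ij}(u)=\sum_kt_{kj}(u)\ot t_{ik}(u).
\]
The spectral parameter is $z=y/x$.

For $I=\{i_1<\dots<i_m\}$ and $J=\{j_1<\dots<j_m\}$ the quantum minor is
\[
t^I_J(u)=\sum_{\sigma\in S_m}(-q)^{-l(\sigma)}\,
t_{i_{\sigma(1)}j_1}(u)\,t_{i_{\sigma(2)}j_2}(pu)\cdots
t_{i_{\sigma(m)}j_m}(p^{m-1}u).
\]
With $[m]'=[m-1]\cup\{m+1\}$ we put $A_0=1$ and
\[
A_m=t^{[m]}_{[m]},\qquad B_m=t^{[m]}_{[m]'},\qquad
C_m=t^{[m]'}_{[m]},\qquad D_m=t^{[m]'}_{[m]'} .
\]
The corresponding minors of $\cT$ are denoted by $\cA_m,\cB_m,\cC_m$, and the
principal minors of $\cT'$ by $\cA'_m$. We use three standard facts \cite{NT},
\cite{MTZ}, \cite[Sections 2, 3]{HM}. The first and the third hold for $T$,
$\cT$ and $\cT'$ alike.
\begin{itemize}
\item[(Q1)] $t^I_J(u)$ commutes with $t_{ij}(v)$ for $i\in I$, $j\in J$. Hence
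all the $A_k$ commute, and $A_k$ commutes with $B_m$ and $C_m$ for $k\ne m$.
\item[(Q2)] The $(I,J)$ minor of $\cT(u)$ equals $\sum_Kt^I_K(u)\ot t^K_J(u)$.
\item[(Q3)] The matrix
$\left(\begin{smallmatrix}A_m&B_m\\C_m&D_m\end{smallmatrix}\right)$ satisfies
(\ref{rtt}) for $gl_2$, and its quantum determinant is $A_{m+1}(u)A_{m-1}(pu)$.
This is the quantum Sylvester theorem.
\end{itemize}

A weight $\la$ is called \emph{generic} if $p^{\la_i-\la_j}\notin p^\Z$ for
$i\ne j$. We call a module \emph{tame} if it is a Verma module with generic
highest weight, or a finite-dimensional irreducible module with highest weight
$\la\in\Z^n$. A \emph{pattern} is an array $\La=(\la_{mi})_{1\le i\le m\le n}$
with top row $\la_{ni}=\la_i$ such that
$\la_{m+1,i}-\la_{mi}\in\Z_{\ge0}$. In the finite-dimensional case we also
require $\la_{mi}\ge\la_{m+1,i+1}$. We write $\La_m$ for the $m$-th row,
$|\La_m|$ for its sum, and $\La\pm\delta_{mi}$ for the array with $\la_{mi}$
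changed by $\pm1$.

If $\La\le\La'$ entrywise, one can pass from $\La$ to $\La'$ through patterns by
unit raising steps. It suffices to treat the entries in order of increasing $i$
and, for fixed $i$, of decreasing $m$.

A tame module has a Gelfand--Tsetlin basis $\xi_\La$ labelled by patterns. For
finite-dimensional modules see \cite{J}, \cite{NT}. For a generic Verma module,
the character shows that the $U_q(gl_{n-1})$-composition factors are the
irreducible Verma modules with highest weights $\La_{n-1}$. These are separated
by the central element $A_{n-1}(u)$, and one continues by induction. Computing
$A_m(u)$ on a $U_q(gl_m)$-highest vector gives
\begin{equation}\label{eig}
A_m(u)\xi_\La=a^\La_m(u)\xi_\La,\quad
a^\La_m(u)=q^{-|\La_m|}\prod_{i=1}^m\Bigl(1-\frac u{x_{mi}}\Bigr),\quad
x_{mi}=xp^{\la_{mi}-i+1}.
\end{equation}
The \emph{roots} $x_{mi}$ of one row are distinct, and the sets of roots
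determine $\La$. The inequalities defining a pattern imply that
\begin{equation}\label{nonzero}
a^\La_{m+1}(x_{mi})\,a^\La_{m-1}(px_{mi})\ne0\quad
\text{if $\La$ and $\La+\delta_{mi}$ are patterns.}
\end{equation}
We also put
\[
\psi^\La_m(u)=\frac{a^\La_{m+1}(u)\,a^\La_{m-1}(pu)}{a^\La_m(u)\,a^\La_m(pu)} .
\]
For the second module $W(y)$ the highest weight, the patterns and the roots are
denoted by $\mu$, $M=(\mu_{mi})$ and $y_{mi}$.

The order of a pole of an operator function on $V\ot W$ means the largest order
among its matrix entries, in bases of $V$ and $W$ independent of $z$.

\section{Quantum minors and the universal $R$-matrix}

Let $V$ and $W$ be any highest weight modules, with highest weights $\la$ and
$\mu$. A weight preserving operator $X$ on $V\ot W$ is called \emph{upper}
(\emph{lower}) \emph{unipotent} if $X-1$ strictly raises (lowers) the weight of
the first factor.

The comultiplication $t_{ij}\mapsto\cT'_{ij}$ is that of \cite{KST} with $q$
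replaced by $q^{-1}$. The coefficients of $T(u)$ are expressed through
$U'_q(\widehat{sl}_n)$, the $k_i$ and the central group-like series $A_n(u)$
\cite{DF}, \cite{FM}. Therefore the universal $R$-matrix acts on $V(x)\ot W(y)$
as a power series $R(z)$ with
\begin{equation}\label{int}
R(z)\,\cT'_{ij}(u)=\cT_{ij}(u)\,R(z).
\end{equation}
We normalize it to fix the product of the highest vectors. By
\cite[Theorem 2.1]{KST},
\begin{equation}\label{gauss}
R(z)=R^+(z)R^0(z)R^-(z),
\end{equation}
where $R^+$ is upper unipotent, $R^-$ is lower unipotent, and $R^0$ is
invertible and preserves the weights of both factors. We use nothing else about
the universal $R$-matrix.

We call $z$ \emph{nonresonant} if $z\notin p^{\la_i-\mu_j+\Z}$ for all $i,j$.

\begin{proposition}\label{F}
For nonresonant $z$ there is a unique upper unipotent operator $F=F_{VW}(z)$
such that
\begin{equation}\label{defF}
\cA_m(u)\,F=F\,\bigl(A_m(u)\ot A_m(u)\bigr),\qquad m=1,\dots,n.
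\end{equation}
It is rational in $z$ and regular at nonresonant points. For Verma modules, in
the Poincar\'e--Birkhoff--Witt (PBW) basis, the same holds jointly in the
variables $q^{\la_i},q^{\mu_j},z$. If $P$ is the flip of the factors, then
\begin{equation}\label{RF}
R^+(z)=F_{VW}(z),\qquad R^-(z)=P\,F_{WV}(z^{-1})^{-1}P .
\end{equation}
\end{proposition}

\begin{proof}
On a weight space of a Verma module, characteristic polynomials are Laurent
polynomials in the $q^{\la_i}$. So the joint eigenvalues of the $A_m(u)$ have the
form (\ref{eig}) in every highest weight module. For nonresonant $z$ the product
$a^\La_ma^M_m$ determines the roots of $a^\La_m$, hence $|\La_m|$. The joint
eigenvalue thus determines the weight of the first factor.

By (Q2), $\cA_m-A_m\ot A_m$ strictly raises the weight of the first factor. On a
weight space of $V\ot W$ the coefficients of the $\cA_m(u)$ are therefore
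commuting block triangular matrices. Some linear combination $\mathcal H$ of them
has diagonal blocks with disjoint spectra. Let $\mathcal H_0$ be its block
diagonal part. The equation $\mathcal HF=F\mathcal H_0$ is a triangular system of
nondegenerate linear equations for the blocks of $F$. This gives existence,
uniqueness, rationality and regularity. The operator $F^{-1}\cA_mF$ commutes with
$\mathcal H_0$, so it is block diagonal and equals $A_m\ot A_m$.

By (\ref{int}) and (\ref{gauss}),
\[
(R^+)^{-1}\cA_mR^+=(R^0R^-)\,\cA'_m\,(R^0R^-)^{-1}.
\]
The left side is upper and the right side is lower block triangular, so both
equal $A_m\ot A_m$. The diagonal blocks of the right side show that $R^0$
commutes with $A_m\ot A_m$. Hence $\cA'_m(R^-)^{-1}=(R^-)^{-1}(A_m\ot A_m)$, and
uniqueness over the field $\C((z))$ gives (\ref{RF}).
\end{proof}

\section{Gelfand--Tsetlin vectors in tensor product of evaluation modules}

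With the index $m$ omitted, (Q3) contains the relations
\begin{align*}
(q^{-1}u-qv)B(u)A(v)&=(u-v)A(v)B(u)+(q^{-1}-q)\,vB(v)A(u),\\
(q^{-1}v-qu)C(u)A(v)&=(v-u)A(v)C(u)+(q^{-1}-q)\,uC(v)A(u),\\
(q^{-1}u-qv)A(v)C(u)&=(u-v)C(u)A(v)+(q^{-1}-q)\,uA(u)C(v),
\end{align*}
and three forms of the quantum determinant:
\[
D(pu)A(u)-qC(pu)B(u)=D(u)A(pu)-qB(u)C(pu)=A(u)D(pu)-q^{-1}C(u)B(pu).
\]
Let $\eta$ be a joint eigenvector of the $A_k(u)$ with eigenvalues $a_k(u)$, and
let $w$ be a root of $a_m$. Substituting $u=w$ in the first two relations, we see
that $B_m(w)\eta$ and $C_m(w)\eta$ are zero or joint eigenvectors. The root $w$
is replaced by $pw$ and by $w/p$ respectively, and all other roots stay. The
determinant gives
\begin{align}
C_m(pw)B_m(w)\,\eta&=-q^{-1}a_{m+1}(w)\,a_{m-1}(pw)\,\eta,\label{CB}\\
B_m(w/p)C_m(w)\,\eta&=-q^{-1}a_{m+1}(w/p)\,a_{m-1}(w)\,\eta.\label{BC}
\end{align}
For a joint eigencovector $\varphi$, the third relation shows that in
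$\varphi C_m(w)$ the root $w$ is replaced by $pw$, and
\begin{equation}\label{coCB}
\varphi\,C_m(w)B_m(pw)=-q\,a_{m+1}(w)\,a_{m-1}(pw)\,\varphi .
\end{equation}
All this applies to the minors of $\cT$ as well.

In the rest of this section and in the next one, $V$ and $W$ are tame and $z$ is
nonresonant. The vectors
\[
\eta(\La,M)=F(\xi_\La\ot\xi_M)
\]
form an eigenbasis of the $\cA_m(u)$, and the joint spectrum is simple. The next
lemma expresses the Drinfeld comultiplication in this basis.

\begin{lemma}\label{steps}
For $w=x_{mi}$,
\begin{align}
\cC_m(w)\,\eta(\La,M)&=a^M_m(w)\,F\bigl(C_m(w)\xi_\La\ot\xi_M\bigr),\label{Vdown}\\
\cB_m(w)\,\eta(\La,M)&=a^M_m(w)\psi^M_m(w)\,F\bigl(B_m(w)\xi_\La\ot\xi_M\bigr),
\label{Vup}\\
(\xi^*_\La\ot\xi^*_M)F^{-1}\,\cC_m(w)&=
a^M_m(w)\,\bigl(\xi^*_\La C_m(w)\ot\xi^*_M\bigr)F^{-1},\label{coV}
\end{align}
where the star denotes the dual basis. For $w=y_{mi}$,
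\begin{align}
\cB_m(w)\,\eta(\La,M)&=a^\La_m(w)\,F\bigl(\xi_\La\ot B_m(w)\xi_M\bigr),\label{Wup}\\
\cC_m(w)\,\eta(\La,M)&=a^\La_m(w)\psi^\La_m(w/p)\,
F\bigl(\xi_\La\ot C_m(w)\xi_M\bigr).\label{Wdown}
\end{align}
\end{lemma}

\begin{proof}
In each formula both sides lie in the same joint eigenspace. That space is zero
if the shifted array is not a pattern, and is a line otherwise. So only a scalar
has to be found.

By (Q2), $\cC_m=C_m\ot A_m+\dots$ and $\cB_m=A_m\ot B_m+\dots$, where the omitted
terms have strictly larger weight in the first factor. Comparing the components
of lowest weight in the first factor gives (\ref{Vdown}) and (\ref{Wup}). To get
(\ref{coV}), evaluate both sides on vectors whose first factor has the weight of
$\La+\delta_{mi}$.

By (\ref{CB}) and (\ref{nonzero}), the left side of (\ref{Vup}) equals
$\kappa F(B_m(w)\xi_\La\ot\xi_M)$ for some $\kappa$. Apply $\cC_m(pw)$, and use
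(\ref{Vdown}) together with (\ref{CB}) in $V\ot W$ and in $V$. After cancelling
the factor (\ref{nonzero}) we get
$\kappa\,a^M_m(pw)=a^M_{m+1}(w)a^M_{m-1}(pw)$, as required. Formula
(\ref{Wdown}) follows in the same way from (\ref{Wup}) and (\ref{BC}).
\end{proof}

The factor $R^0$ commutes with all $A_m\ot A_m$, so it multiplies
$\xi_\La\ot\xi_M$ by a scalar $r(\La,M)$. By (\ref{RF}), $R$ sends
$PF_{WV}(\xi_M\ot\xi_\La)$ to $r(\La,M)\eta(\La,M)$. We apply (\ref{int}) to the
minor $B_m$ and use (\ref{Vup}) and (\ref{Wup}) for both orders of the factors.
The result is
\[
r(\La+\delta_{mi},M)=\psi^M_m(x_{mi})\,r(\La,M),\qquad
r(\La,M+\delta_{mi})=\frac{r(\La,M)}{\psi^\La_m(y_{mi})} .
\]
Let $\La^0$ be the highest pattern. Raising first $\La$ and then $M$, we obtain
\begin{equation}\label{R0}
r(\La,M)=\prod_{1\le i\le m<n}
\frac{\prod_{k=0}^{\mu_i-\mu_{mi}-1}\psi^{\La^0}_m(p^ky_{mi})}
{\prod_{k=0}^{\la_i-\la_{mi}-1}\psi^M_m(p^kx_{mi})} .
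\end{equation}

\section{$R$-matrix in tensor product of $U_q(gl_n)$-modules}

We now compute $F$ and $F^{-1}$. Let $X_{mr}$ and $Y_{mr}$ be the diagonal
operators with eigenvalues $x_{mr}$ and $y_{mr}$ on $\xi_\La\ot\xi_M$. For
$1\le m<n$ put $K_m=k_1\cdots k_m$ and
\begin{equation}\label{N}
N_m(u)=(K_m\ot K_m)\sum_{J}t^{[m]}_J(u)\ot t^J_{[m]}(u)=\sum_kN_m^{(k)}u^k ,
\end{equation}
where $J$ runs over the $m$-element subsets of $[m+1]$ other than $[m]$.
Substituting $X_{mr}$ for $u$ from the left and from the right, we define
\begin{equation}\label{S}
S_{mr}=\sum_kX_{mr}^k\,N_m^{(k)},\qquad
\bar S_{mr}=\sum_kN_m^{(k)}X_{mr}^k,\qquad r=1,\dots,m.
\end{equation}
For $d\in\Z_{\ge0}^m$ we write $S_m^d=S_{m1}^{d_1}\cdots S_{mm}^{d_m}$, define
$\bar S_m^d$ likewise, and put
\[
Q_{m,d}(p)=\prod_{r,s=1}^m
\Bigl(p\frac{X_{mr}}{X_{ms}};p\Bigr)_{d_r}
\Bigl(p\frac{X_{mr}}{Y_{ms}};p\Bigr)_{d_r}.
\]
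The operator $Q_{m,d}(p^{-1})$ is given by the same formula with $p^{-1}$ in
place of $p$ and with the same $X$ and $Y$.

\begin{theorem}\label{series}
Let $V$ and $W$ be tame. For fixed $m$ the operators $S_{mr}$ commute with each
other, and so do the $\bar S_{mr}$. We have
\begin{equation}\label{prod}
F_{VW}=F_{n-1}\cdots F_2F_1,
\end{equation}
where
\begin{equation}\label{Fm}
F_m=\sum_{d\in\Z^m_{\ge0}}S_m^d\;Q_{m,d}(p)^{-1},\qquad
F_m^{-1}=\sum_{d\in\Z^m_{\ge0}}Q_{m,d}(p^{-1})^{-1}\,\bar S_m^d .
\end{equation}
Together with {\rm(\ref{RF})} and {\rm(\ref{R0})}, this gives all three Gauss
factors of $R(z)$.
\end{theorem}

We shall see that $S_m^d$ and $\bar S_m^d$ shift the row $\La_m$ by $d$. So a
matrix entry of $F_m^{\pm1}$ comes from a single term of the series. If $V$ is
finite-dimensional, a denominator in (\ref{Fm}) can vanish only where the shifted
row belongs to no pattern. Such terms are absent from the sums.

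\begin{proof}
\emph{Step 1: factorization.} Let $\cT^{(m)}$ be the $m\times m$ matrix with
entries $\sum_{k\le m}t_{ik}\ot t_{kj}$. It satisfies (\ref{rtt}) for $gl_m$. By
(Q2), the principal minor of order $m$ of $\cT^{(m+1)}$, multiplied by
$K_m\ot K_m$, equals $H(u)+N_m(u)$, where
\[
H(u)=\prod_{s=1}^m(1-u/X_{ms})(1-u/Y_{ms}).
\]
The operators $H(u)+N_m(u)$ commute with each other. They preserve the rows of
$\La$ and $M$ with numbers greater than $m$.

Call $|\La_m|$ the degree. The operator $N_m$ raises the degree by one, and the
eigenvalue of $H(u)$ determines $\La_m$. As in Proposition \ref{F}, there is a
unique weight preserving operator $F_m$ such that $F_m-1$ raises the degree and
\begin{equation}\label{HN}
\bigl(H(u)+N_m(u)\bigr)F_m=F_mH(u).
\end{equation}
It also preserves the rows with numbers greater than $m$. We take (\ref{HN}) as
the definition of $F_m$ and prove (\ref{Fm}) below. Since $N_m$ raises the weight
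of the first factor, the recursive solution of (\ref{HN}) is upper unipotent.

Let $i,j\le m$. By (Q1), $F_m^{-1}\cT^{(m+1)}_{ij}(v)F_m$ commutes with $H(u)$,
so it preserves the degree. But it is the sum of $\cT^{(m)}_{ij}(v)$ and of terms
that raise the degree. Hence
\[
F_m^{-1}\,\cT^{(m+1)}_{ij}(v)\,F_m=\cT^{(m)}_{ij}(v),\qquad i,j\le m .
\]
Successive conjugation by $F_{n-1},\dots,F_m$ thus takes $\cA_m$ to the quantum
determinant of $\cT^{(m)}$, which is $A_m\ot A_m$. The operators
$F_{m-1},\dots,F_1$ commute with it. So $F_{n-1}\cdots F_1$ satisfies
(\ref{defF}), and (\ref{prod}) follows.

\emph{Step 2: zeros of $N_m(u)$.} The polynomial $B_m(u)$ has degree less than
$m$, and $B_m(0)=K_{m-1}^{-1}L^+_{m,m+1}$. Interpolation at the $m$ roots shows
that $L^+_{m,m+1}\xi_\La$ is a combination of the vectors
$\xi_{\La+\delta_{mr}}$. For $i<m$ the element $L^+_{i,m+1}$ is proportional to
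$k_m[L^+_{im},L^+_{m,m+1}]$. Each minor $t^{[m]}_J$ in (\ref{N}) is linear in the
$L^+_{i,m+1}$, with coefficients in $U_q(gl_m)$. Therefore
\[
N_m(u)=\sum_{r=1}^mN_{mr}(u),
\]
where $N_{mr}$ adds the $r$-th unit vector $\delta_r$ to the row $\La_m$.

Let $f(u)$ be a matrix entry of $N_{mr}(u)$. Let $h'(u)$ and $h''(u)$ be the
eigenvalues of $H(u)$ on its source and its target; they are different. The part
of degree one of the relation $[H(u)+N_m(u),H(v)+N_m(v)]=0$ reads
\[
\bigl(h''(u)-h'(u)\bigr)f(v)=\bigl(h''(v)-h'(v)\bigr)f(u).
\]
So $f$ vanishes at the common roots of $h'$ and $h''$. In particular,
\begin{equation}\label{vanish}
f(x_{ms})=0\qquad\text{for }s\ne r .
\end{equation}
It follows that $S_{mr}$ is $N_{mr}(u)$ evaluated at the $r$-th root of the
target, and $\bar S_{mr}$ is $N_{mr}(u)$ evaluated at the $r$-th root of the
source.

\emph{Step 3: solution of {\rm(\ref{HN})}.} Let $v=\xi_\La\ot\xi_M$ and
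$H(u)v=h(u)v$. Let $v_d$ be the component of $F_mv$ in which the $m$-th row of
the first pattern is $\La_m+d$. Then $v_0=v$ and
\begin{equation}\label{rec}
\bigl(h(u)-H(u)\bigr)v_d=\sum_{s=1}^mN_{ms}(u)\,v_{d-\delta_s}.
\end{equation}
Induction on $d_1+\dots+d_m$ shows that $v_d=0$ unless $d\in\Z^m_{\ge0}$.

Suppose that $d_r>0$, and put $u=p^{d_r}x_{mr}$ in (\ref{rec}). Then
$H(u)v_d=0$. By (\ref{vanish}), only the term $s=r$ survives on the right. We get
\begin{equation}\label{two}
h(p^{d_r}x_{mr})\,v_d=S_{mr}\,v_{d-\delta_r}.
\end{equation}

If the row $\La_m+d$ cannot stand below $\La_{m+1}$ in a pattern, then $v_d=0$,
and so is any product of the $S_{mr}$ of multidegree $d$ applied to $v$.
Otherwise $h(p^kx_{mr})\ne0$ for $1\le k\le d_r$. Indeed, $p^kx_{mr}\ne y_{ms}$
since $z$ is nonresonant. For a Verma module $p^kx_{mr}\ne x_{ms}$ since $\la$ is
generic. For a finite-dimensional module the same holds because the row
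$\La_{m+1}$ confines the numbers $\la_{ms}-s$ to disjoint intervals.

We may iterate (\ref{two}) with the indices $r$ in any order. The result is
always
\[
\prod_{r=1}^m\prod_{k=1}^{d_r}h(p^kx_{mr})\cdot v_d=S_m^d\,v .
\]
This proves that the $S_{mr}$ commute. The scalar on the left is the eigenvalue
of $Q_{m,d}(p)$ on $v$, so we have the first formula in (\ref{Fm}).

For the second, let $\varphi_d$ be the component of
$(\xi^*_\La\ot\xi^*_M)F_m^{-1}$ supported on the row $\La_m-d$. Then
$\varphi_d\,(h(u)-H(u))=\sum_s\varphi_{d-\delta_s}N_{ms}(u)$. At
$u=p^{-d_r}x_{mr}$ this becomes
$h(p^{-d_r}x_{mr})\,\varphi_d=\varphi_{d-\delta_r}\bar S_{mr}$, and we conclude
as before.
\end{proof}

\section{Poles of the Gauss factors for Verma modules}

Now $\la$ and $\mu$ are arbitrary. The Verma modules may be reducible, and the
$A_m(u)$ need not be diagonalizable on them. For $z_0\in\C^*$ put
\[
\omega(z_0)=\sum_{\substack{1\le i,j\le n-1\\ z_0\in p^{\la_i-\mu_j+\Z}}}
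\bigl(n-\max(i,j)\bigr).
\]

\begin{theorem}\label{verma}
On the tensor product of Verma modules with highest weights $\la$ and $\mu$, each
of $R^+(z)$ and $R^-(z)$ has a pole of order exactly $\omega(z_0)$ at every
$z_0\in\C^*$. For any other modules with these highest weights the order is at
most $\omega(z_0)$.
\end{theorem}

\begin{proof}
The factors $R^\pm$ are universal and pass to quotient modules, so the second
statement follows from the first. By (\ref{RF}) it is enough to prove the first
statement for $F$ and $F^{-1}$.

\emph{Upper bound.} Fix a weight space of $V\ot W$ with its PBW basis. Put $x=1$,
$y=z$, and regard $q^{\la_i}$ and $q^{\mu_j}$ as variables. The entries of
$S_{mr}$ and $\bar S_{mr}$ are Laurent polynomials in $z$. The zeros in $z$ of an
eigenvalue of $Q_{m,d}(p^{\pm1})$ are simple and have the form
$p^{\la_i-\mu_j+k}$ with $i,j\le m$. The passage from the Gelfand--Tsetlin basis
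to the PBW basis does not involve $z$. A pair $(i,j)$ occurs in $n-\max(i,j)$ of
the factors of (\ref{prod}). So for large $k_0$ and
\[
\theta=\prod_{i,j<n}\ \prod_{|k|\le k_0}
\bigl(z-p^{\la_i-\mu_j+k}\bigr)^{n-\max(i,j)},
\]
the matrices $\Phi_\pm=\theta F^{\pm1}$ are Laurent polynomials in $z$ with
coefficients rational in $q^{\la_i},q^{\mu_j}$.

A polar divisor of $\Phi_\pm$ would be given by an equation on $\la,\mu$ alone.
But every pair $(\la,\mu)$ admits a nonresonant $z$, and $F^{\pm1}$ is regular
there by Proposition \ref{F}. Hence $\Phi_\pm$ are Laurent polynomials in all the
variables. This gives the upper bound for all $\la$ and $\mu$.

\emph{A deformation.} It remains to find weight spaces on which $\Phi_+$ and
$\Phi_-$ do not vanish at the given point $(\la,\mu,z_0)$. Keep $z=z_0$, and
replace $q^{\la_r}$ by $q^{\la_r}e^{r\tau}$ and $q^{\mu_s}$ by
$q^{\mu_s}e^{-s\tau}$. Over the field $\C((\tau))$ both weights are generic and
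$z_0$ is nonresonant, so Section 3 applies. For large $k_0$ the series $\theta$
has order $\omega=\omega(z_0)$ in $\tau$. It therefore suffices to show that $F$
and $F^{-1}$ have poles of order at least $\omega$ in $\tau$.

For a vector or covector $v$, let $\nu(v)$ be the least order in $\tau$ of its
PBW coordinates. All roots are units of $\C[[\tau]]$, so a minor evaluated at a
root does not decrease $\nu$. Consequently, if the scalar on the right of
(\ref{BC}) is a unit, then $\nu(C_m(w)\eta)=\nu(\eta)$. If the scalar on the
right of (\ref{coCB}) is a unit, then $\nu(\varphi C_m(w))=\nu(\varphi)$. Both
statements hold in $V$ and in $V\ot W$.

\emph{Lower bound.} Choose an integer $g>0$ such that $|k|<g$ whenever the ratio
of two of the numbers $x_{ni},y_{nj}$ equals $p^k$ at $\tau=0$. Define patterns
$M$ and $\La^\pm$ by
\[
\mu_{mi}=\mu_i-3g(n-m),\qquad\la^\pm_{mi}=\la_i-3g(n-m)\pm g\qquad(m<n).
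\]
Every array $\La$ between $\La^-$ and $\La^+$ is a pattern. For such a pair
$(\La,M)$, no root of row $m$ coincides at $\tau=0$ with a root of row $m+1$. So
the scalars in (\ref{BC}) and (\ref{coCB}) are units for all unit steps between
$\La^+$ and $\La^-$.

Normalize $\xi=\xi_{\La^+}$ and $\xi_M$ so that $\nu(\xi)=\nu(\xi_M)=0$. Since
$F$ is unipotent, $\nu(F(\xi\ot\xi_M))\le0$. Lower $\La^+$ to $\La^-$ by unit
steps. Let $C$ and $\cC$ be the corresponding products of the operators $C_m(w)$
and $\cC_m(w)$. By (\ref{Vdown}),
\[
\cC\,F(\xi\ot\xi_M)=b\,F(C\xi\ot\xi_M),\qquad b=\prod_{\rm steps}a^M_m(w).
\]
The steps preserve $\nu$. So $\nu(C\xi\ot\xi_M)=0$, and the left side has
$\nu\le0$.

As the entry $(m,i)$ descends, the ratio $w/y_{mj}$ runs through
$p^kx_{ni}/y_{nj}$ for $k=g,g-1,\dots,1-g$. At $\tau=0$ it equals $1$ exactly
once if $z_0\in p^{\la_i-\mu_j+\Z}$, and never otherwise. Each such coincidence
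contributes a simple zero to $b$. So $b$ has order
\[
\sum_{m=1}^{n-1}\#\{(i,j):\ i,j\le m,\ z_0\in p^{\la_i-\mu_j+\Z}\}=\omega .
\]
Hence $\nu(F(C\xi\ot\xi_M))\le-\omega$, as required.

For $F^{-1}$, start from $(\xi^*_{\La^-}\ot\xi^*_M)F^{-1}$, with both covectors
rescaled to have $\nu=0$. Raise $\La^-$ to $\La^+$ by means of (\ref{coV}). The
steps again preserve $\nu$. The exponent $k$ now runs from $-g$ to $g-1$, so the
accumulated scalar again has order $\omega$.
\end{proof}

\section{Poles of the Gauss factors for finite-dimensional modules}

Let $V$ and $W$ be finite-dimensional irreducible modules with
$\la,\mu\in\Z^n$. By Proposition \ref{F}, all poles in $\C^*$ lie in $p^\Z$. Fix
$c\in\Z$ and put $y=xp^ce^\tau$, where $\tau$ is a local parameter. At $\tau=0$
every root has the form $xp^a$, and we call $a$ its \emph{position}. The position
of $x_{mi}$ is $\la_{mi}-i+1$, and that of $y_{mi}$ is $\mu_{mi}-i+1+c$.

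We recall the standard correspondence between patterns and dimers. Draw the
honeycomb lattice with vertical edges $e(m,a)$, where $m$ is the level and
$a+m/2$ is the abscissa. The upper end of $e(m,a)$ is joined to the lower ends of
$e(m+1,a-1)$ and $e(m+1,a)$. These slanted edges form an infinite zigzag $Z_m$.
The hexagon between $e(m,a)$ and $e(m,a+1)$ is denoted by $(m,a)$. We keep the
zigzags $Z_0,\dots,Z_{n-1}$ and the vertical edges of levels $1,\dots,n$.

A pattern \emph{occupies} $e(m,a)$ if its $m$-th row has a root at position $a$.
The interlacing inequalities say that the ends of the occupied edges of levels
$m+1$ and $m$ alternate along $Z_m$. The remaining vertices of $Z_m$ can then be
matched along $Z_m$ in exactly one way. Thus a pattern gives a dimer cover of the
vertices of the zigzags. Far to the left and to the right the cover does not
depend on the pattern. Conversely, every cover with this behaviour at infinity
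and with the same edges of level $n$ comes from a pattern.

The superposition of the covers of $\La$ and $M$ consists of doubled edges, of
paths with both ends at level $n$, and of closed loops (see, e.g., \cite{K}). Let
$\ell_c(\La,M)$ be the number of closed loops. Doubled edges are not counted.

\begin{theorem}\label{loops}
On any weight space of $V\ot W$, each of $R^+(z)$ and $R^-(z)$ has at $z=p^c$ a
pole of order exactly $\max\ell_c(\La,M)$. The maximum is taken over the pairs
for which $\xi_\La\ot\xi_M$ lies in this weight space.
\end{theorem}

We need one combinatorial fact. A simple cycle $\gamma$ is \emph{alternating} for
$\La$ if every second edge of $\gamma$ belongs to the cover of $\La$. Replacing
these edges by the other half of $\gamma$ gives a new pattern, the
\emph{rotation} of $\La$ along $\gamma$. Let $\chi(m,a)$ be $1$ if $\La$ occupies
$e(m,a)$ and $0$ otherwise, and put
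\[
\sigma_\La(m,a)=\chi(m+1,a)+\chi(m-1,a+1)-\chi(m,a)-\chi(m,a+1).
\]
By (\ref{eig}), this is the order in $\tau$ of $\psi^\La_m(xp^ae^\tau)$.
Likewise $\sigma_M(m,a)$ is the order of $\psi^M_m(xp^a)$.

\begin{lemma}\label{cycle}
Let $\gamma$ be alternating for $\La$, and let $\Omega$ be the set of hexagons
inside $\gamma$.

{\rm(a)} The rotation is a chain of unit steps through patterns, in which roots
cross each hexagon of $\Omega$ once and no other hexagon. For one half of
$\gamma$ in the cover of $\La$ all the steps raise the pattern, and for the other
half all of them lower it.

{\rm(b)} $\sum_{(m,a)\in\Omega}\sigma_\La(m,a)=-1$.
\end{lemma}

\begin{proof}
Orient $\gamma$ counterclockwise. The lattice is bipartite, so the vertical edges
of one half of $\gamma$ all point upward and those of the other half all point
downward.

(a) On each level $\Omega$ is a union of intervals. The pattern occupies either
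the left ends of all these intervals or the right ends of all of them. Suppose it
occupies the left ends. The rotation then increases by one the number of occupied
edges of level $m$ to the right of $(m,a)$ if $(m,a)\in\Omega$, and does not
change this number otherwise. So the new pattern is entrywise at least $\La$, and
the chain of raising steps from Section 1 has the required property. The other
case is the reverse of this one.

(b) An occupied vertical edge $e$ contributes $+1$ for each hexagon of $\Omega$
directly above or below it, and $-1$ for each hexagon of $\Omega$ at its side. If
$e$ is not on $\gamma$, it has no vertex on $\gamma$. Its four hexagons then lie
on the same side of $\gamma$, and it contributes $0$.

If $e$ is on $\gamma$, exactly one side hexagon is in $\Omega$. The hexagon
beyond an end of $e$ is in $\Omega$ precisely when $\gamma$ turns right at this
end. So $e$ contributes $-1$ for two left turns, $+1$ for two right turns, and
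$0$ otherwise. The occupied vertical edges of $\gamma$ are all its edges of one
fixed direction. Hence the sum is minus the signed number of times that the
tangent of $\gamma$ passes through this direction. The tangent of a simple closed
curve makes one full turn, so the sum is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
Exchanging $V$ with $W$ and $c$ with $-c$ only translates the picture. By
(\ref{RF}) it is again enough to consider $F$ and $F^{-1}$.

\emph{Upper bound.} Call two pairs of patterns equivalent if they give the same
eigenvalues of all $\cA_m(u)$ at $\tau=0$. This means that their superpositions
have the same vertical edges, with multiplicities. Every vertex has degree two,
so the multiplicities of the slanted edges can then be found one after another,
starting from the far left. Thus equivalent pairs have the same superposition.
The top rows determine how each open path is divided between the two patterns,
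and each closed loop can be divided in two ways. A class with $\ell$ loops
therefore has $2^\ell$ elements. They all have the same total weight.

Let $\pi(\La,M)$ be the spectral projector onto $\eta(\La,M)$, and let $\Pi$ be
the sum of these projectors over the class of $(\La,M)$. The operator $\Pi$ is
regular at $\tau=0$. Indeed, it is a contour integral of the resolvent of a
combination of coefficients of the $\cA_m(u)$ that separates the classes at
$\tau=0$.

On the $k$-th loop choose a vertical edge $e(m_k,a_k)$. For any pair in the
class, the eigenvalue of $\cA_{m_k}(u)$ has exactly one root at position $a_k$.
This root is $xp^{a_k}$ or $xp^{a_k}e^\tau$, according to how the loop is
divided. Let $w_k$ be the one of these two numbers that is not a root for
$(\La,M)$. Then
\begin{equation}\label{proj}
\pi(\La,M)=\Pi\prod_{k=1}^\ell
\frac{\cA_{m_k}(w_k)}{a^\La_{m_k}(w_k)\,a^M_{m_k}(w_k)} .
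\end{equation}
Each denominator has a simple zero at $\tau=0$, so $\pi(\La,M)$ has a pole of
order at most $\ell$. The matrices $F^{\pm1}$ have ones on the diagonal, so
\begin{align*}
F(\xi_\La\ot\xi_M)&=\pi(\La,M)(\xi_\La\ot\xi_M),\\
(\xi^*_\La\ot\xi^*_M)F^{-1}&=(\xi^*_\La\ot\xi^*_M)\,\pi(\La,M).
\end{align*}
This proves the upper bound.

\emph{Lower bound.} Let $\cE^+(m,a)$ be the sum of the residues of
$\cB_m(u)\cA_m(u)^{-1}$ at $u=xp^a$ and $u=xp^ae^\tau$. Let $\cE^-(m,a)$ be the
sum of the residues of $\cC_m(u)\cA_m(u)^{-1}$ at $u=xp^{a+1}$ and
$u=xp^{a+1}e^\tau$. Both are integrals over small circles independent of $\tau$,
so they are regular at $\tau=0$.

By Lemma \ref{steps}, $\cE^\pm(m,a)\eta(\La,M)$ is a sum of at most two terms. In
one of them a root of $\La$ crosses the hexagon $(m,a)$, and in the other a root
of $M$ does. Formulas (\ref{Vup}), (\ref{Wdown}) and (\ref{nonzero}) give the
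orders of two of the coefficients, provided that the step leads to a pattern:
\begin{itemize}
\item the term of $\cE^+(m,a)$ that raises $\La$ has a coefficient of order
$\sigma_M(m,a)$;
\item the term of $\cE^-(m,a)$ that lowers $M$ has a coefficient of order
$\sigma_\La(m,a)$.
\end{itemize}

Take a class with $\ell$ loops. Choose in it the pair $(\La,M)$ for which the
rotation of $M$ along each loop lowers $M$. The rotation of $\La$ along each loop
then raises $\La$. Let $M^-$ and $\La^+$ be obtained by rotating along all the
loops. The loops are disjoint, and each is alternating for both $\La$ and $M^-$.
The pair $(\La,M^-)$ has no closed loops. By (\ref{proj}), $\pi(\La,M^-)$ and
$\eta(\La,M^-)$ are regular at $\tau=0$. This vector does not vanish at $\tau=0$,
because $F$ is unipotent.

Join the chains of Lemma \ref{cycle}(a) into a chain from $M$ to $M^-$, and let
$\cE^-$ be the product of the operators $\cE^-(m,a)$ along it. These operators
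never raise a pattern. So the coefficient of $\eta(\La,M^-)$ in
$\cE^-\eta(\La,M)$ comes from the single term in which $\La$ never moves. By
Lemma \ref{cycle}(b),
\[
\pi(\La,M^-)\,\cE^-\,\eta(\La,M)=\tau^{-\ell}\cdot(\text{unit})\cdot\eta(\La,M^-).
\]
The operators on the left are regular. Hence $\eta(\La,M)=F(\xi_\La\ot\xi_M)$ has
a pole of order at least $\ell$.

Similarly, let $\cE^+$ be the product of the $\cE^+(m,a)$ along the chain from
$\La$ to $\La^+$. The vector $v=\cE^+\eta(\La,M^-)$ is regular, and its
coefficient at $\eta(\La^+,M^-)$ has order $-\ell$. This coefficient is a
coordinate of $F^{-1}v$. The pair $(\La^+,M^-)$ is equivalent to $(\La,M)$, so
$F^{-1}$ has a pole of order at least $\ell$ on the same weight space.
\end{proof}

\section{Discussions}

For $n=2$ the product (\ref{prod}) has one factor. With
$e=-L^+_{12}k_1/(q-q^{-1})$ and $f=k_1^{-1}L^-_{21}/(q-q^{-1})$ we have
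$S_{11}=q(q-q^{-1})^2(X_{11}/Y_{11})\,(e\ot f)$, and (\ref{Fm}) becomes
\[
R^+(z)=\sum_{d\ge0}\frac{(q^{-1}-q)^d\,q^{-d(d-1)/2}}{[d]_q!}\,(e\ot f)^d
\prod_{k=1}^d\frac1{1-q^{2k}\,z\,k_1^2\ot k_1^{-2}},
\]
where $[d]_q=(q^d-q^{-d})/(q-q^{-1})$. This is the series of \cite{KST} in our
conventions, with the Cartan coefficients written on the right. In higher rank
the Gelfand--Tsetlin roots take over the role of the Cartan elements.

Theorem \ref{series} is stated for generic Verma modules, but it determines
$R^\pm$ for all highest weights. We saw in Section 5 that $\theta F^{\pm1}$ is a
Laurent polynomial in the PBW basis. So the apparent singularities in $\la$ and
$\mu$ cancel, and the formula can be specialized to any Verma module and then to
its quotients. Formula (\ref{R0}) is also rational in $z$ for nonintegral
weights. The transcendental functions met in \cite[Section 5]{KST} thus enter
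only through the scalar normalization, in agreement with the known rationality of
the normalized $R$-matrix \cite{TV}.

Simple poles are special to rank one. Even for generic Verma modules the poles on
$p^{\la_1-\mu_1+\Z}$ have order at least $n-1$. For Verma modules with
$\la,\mu\in\Z^n$, every point of $p^\Z$ is a pole of order
$1^2+2^2+\dots+(n-1)^2$.

On finite-dimensional modules the order is at most $n(n-1)/2$, since each loop
contains a vertical edge of level less than $n$ occupied by $\La$. This bound is
attained at $z=1$ whenever $V=W$ and $\la_i-\la_{i+1}\ge2$ for all $i$. To see
this, take $\la_{mi}=\la_i-(n-m)$ and $\mu_{mi}=\la_{mi}+1$ for $m<n$. Any set of
entries can be exchanged between the two patterns, so the class of this pair has
$2^{n(n-1)/2}$ elements. At the same point $V(x)\ot V(x)$ is irreducible
\cite{MTZ} and $R(1)$ is the flip. The Gauss factors can therefore have a pole of
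order quadratic in $n$ at a point where the $R$-matrix is regular and invertible.

Two questions remain open here. For irreducible highest weight modules that are
neither Verma modules nor finite-dimensional we have only the upper bound of
Theorem \ref{verma}. Our proofs also rely on the chain
$gl_1\subset\dots\subset gl_n$, and we make no claim outside type $A$.

\end{document}
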